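\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\Large\bf On the non-uniqueness of finite energy solutions to the inhomogeneous Navier--Stokes equations: the sharp integrability of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inhomogeneous incompressible Navier--Stokes equations on $\T$ with initial density $1$. For every non-constant divergence-free $u_0\in L^2$ and every $p<\frac43$, we construct uncountably many global weak solutions which satisfy the energy inequality and whose density belongs to $C_tL^p_x$ and stays away from zero. In particular, weak--strong uniqueness fails for every smooth non-constant initial velocity. The exponent is optimal: for $p>\frac43$ the density remains constant and weak--strong uniqueness holds. This answers a question of X.~Li \cite{Li26}. The proof is a convex integration scheme based on the exchange between temporal and spatial concentration developed for the transport equation in \cite{CL21,Wu23,BCK24}, together with a mechanism which extracts from the smooth flow the energy that the scheme needs.

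\noindent{\bf Keywords:} Inhomogeneous Navier--Stokes equations; weak--strong uniqueness; convex integration

\noindent{\bf MR Subject Classification:} 35A02; 35D30; 35Q30; 76D03
\end{abstract}

\section{Introduction and main results}

A viscous incompressible fluid of variable density on $\T:=\mathbb{R}^3/\mathbb{Z}^3$ is governed by
\begin{equation}\label{INS}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_t(\rho u)+\dv(\rho u\otimes u)-\Delta u+\nabla P=0,\qquad \dv u=0.
\end{equation}
We take an initially homogeneous fluid, $\rho(0)=1$ and $u(0)=u_0$, with $u_0\in L^2(\T)$ divergence-free. A \emph{finite energy weak solution} is a pair with $\rho\ge0$, $\rho,\ \rho|u|^2\in L^\infty_tL^1_x$ and $u\in L^2_{\rm loc}([0,\infty);H^1)$, which solves this Cauchy problem in the sense of distributions and satisfies
\begin{equation}\label{EI}
E(t)+\int_s^t\|\nabla u\|_2^2\dd t'\le E(s),\qquad E:=\frac12\int_{\T}\rho|u|^2\dd x,
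\end{equation}
for $s=0$ and a.e.\ $s>0$, and for a.e.\ $t>s$.

For bounded densities, such solutions exist globally \cite{Sim90,Lio96}, and they coincide with a sufficiently regular solution while the latter exists \cite{Lio96,Ger08}. The balances of mass and energy, however, only control $\rho$ in $L^1_x$. Any further bound has to come from the theory of the transport equation, which itself needs some integrability of $\rho$. DiPerna and Lions \cite{DL89} proved uniqueness for $\rho\in L^\infty_tL^p_x$ and $u\in L^1_tW_x^{1,q}$ when $\frac1p+\frac1q\le1$. Convex integration produces counterexamples for small $p$ \cite{MS18,MS19,MS20,BCD21}. Cheskidov and Luo \cite{CL21} enlarged their range by temporal intermittency, and Wu \cite{Wu23} quantified how concentration in time can be traded against integrability in space. For nonnegative densities the threshold is $\frac1q+\frac{d-1}{dp}=1$, with uniqueness on one side by Bru\`e, Colombo and De Lellis \cite{BCD21} and non-uniqueness on the other by Bru\`e, Colombo and Kumar \cite{BCK24}. See \cite{CS26,Huy26} for signed densities. In all these counterexamples the velocity is free, and is not required to solve a momentum equation.

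For the homogeneous Navier--Stokes equations, non-uniqueness is known below the energy class \cite{BV19}, and inside it with a force \cite{ABC22}. A computer-assisted proof without force, for a singular datum, was announced in \cite{HWY25}. The last two phenomena cannot occur while a smooth solution exists. The work closest to ours is that of X.~Li \cite{Li26}. He constructed non-unique solutions of \eqref{INS} from smooth data with $u\in C_tH^s_x$, $s<\frac32$, and $\rho\in C_tL^p_x$ for $p$ very close to $1$. No energy inequality is imposed there, and he left open whether uniqueness survives under that inequality, or for more integrable densities.

We show that the energy inequality does not restore uniqueness, for any non-trivial initial velocity.

\begin{theorem}\label{thm1}
Let $1\le p<\frac43$, $0<\delta<1$, and let $u_0\in L^2(\T)$ be divergence-free and not constant. Then \eqref{INS} has uncountably many global finite energy weak solutions with data $(1,u_0)$ such that
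\[
\rho\in C([0,\infty);L^p(\T)),\qquad \rho\ge1-\delta,\qquad \sup_t\|\rho(t)-1\|_p\le\delta .
\]
\end{theorem}

Together with \cite{BCD21}, the construction determines the integrability needed for weak--strong uniqueness.

\begin{theorem}\label{thm2}
Let $u_0$ be smooth, divergence-free and not constant, and let $U$ be the smooth solution of the homogeneous Navier--Stokes equations with datum $u_0$ on its maximal interval $[0,T^*)$.
\begin{enumerate}[(i).]
\item If $p>\frac43$, every finite energy weak solution with $\rho\in L^\infty_tL^p_x$ equals $(1,U)$ on $[0,T^*)$.
\item If $p<\frac43$, there is a finite energy weak solution with $\rho\in C_tL^p_x$ which differs from $(1,U)$ on every interval $(0,t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Constant data must be excluded. In the frame moving with $u_0$ the initial energy vanishes, so \eqref{EI} forces $(\rho,u)=(1,u_0)$.
\end{remark}

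\begin{remark}
The density in Theorem~\ref{thm2}(ii) is necessarily unbounded and not renormalized. Thus we say nothing about the uniqueness of Leray--Hopf solutions, or of Lions' solutions with bounded density. Part (i) is a direct consequence of known results, and the new statement is (ii). We do not treat the endpoint $p=\frac43$.
\end{remark}

\subsection{Ideas of the proof}
\begin{itemize}
\item A small fraction $\alpha$ of the mass is gathered into very small, very dense cubes. A cube of side $\ell$ moving at speed $V$ dissipates only about $\ell V^2$, so the cubes can follow their own paths through the fluid. The gathering uses temporal intermittency. Only a fraction $1/L$ of the cells is active at a given time, which improves the $L^p$ norm and multiplies speeds by $L$. Further concentration in space compensates for the speed. This is an exchange of the kind quantified in \cite{Wu23}, and here it balances at $p=\frac43$. We implement it by a recursion of asynchronously translated cubes, an idea due to \cite{BCK24}, arranged so that accelerations are also controlled. As in \cite{MS19,Wu23}, flow maps on short time intervals carry the perturbation along with the old velocity.

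\item Rapidly rotating clouds of such cubes generate a Reynolds stress while being small in $L^p\times H^1$. This drives an iteration on subsolutions in the spirit of \cite{DS10}. Dense moving profiles were also used to cancel a stress in \cite{Li26}.

\item The iteration consumes energy, and a smooth solution has none to spare. This is the main difficulty. Slowly moving clouds carry a momentum $J$ relative to the fluid. Their kinetic energy is quadratic in $J$, but they remove energy from the flow at the linear rate $\int\nabla J:\nabla u$. The energy reserve can therefore grow from zero. This resembles the release of energy in Rayleigh--Taylor mixing \cite{GKS21}, but here there is neither gravity nor an initial variation of the density.
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item $Q:=(-\frac12,\frac12)^3$, and $\|\cdot\|_r$ is the $L^r$ norm in space. Matrices carry the Frobenius norm, and $R\ge0$ means that $R$ is symmetric and positive semidefinite.
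\item $\M(\rho,u):=\partial_t(\rho u)+\dv(\rho u\otimes u)$. An equation containing $\nabla P$ is always tested against divergence-free fields.
\item $\|f\|_*:=\sup\{\int f\cdot\varphi\dd x:\|\varphi\|_{C^{1/2}}\le1\}$, so that $\|f\|_*\le\|f\|_1$.
\item $a\lesssim b$ means $a\le Cb$. The dependence of $C$ is specified in each section.
\end{itemize}

\paragraph{Overview of the paper.} Sec.~\ref{sec2} reduces both theorems to Propositions~\ref{prop-iter} and~\ref{prop-sub}. Sec.~\ref{sec3} contains the building blocks. The two propositions are proved in Sec.~\ref{sec4} and Sec.~\ref{sec5}.

\section{Main Propositions and Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec2}

By H\"older's inequality it is enough to construct solutions for a fixed $p\in[\frac65,\frac43)$. Then $(\rho,u)\mapsto\rho u$ is continuous from $L^p\times H^1$ to $L^1$. The following local result is the core of the paper.

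\begin{theorem}\label{thm-loc}
Let $u_0\ne0$ be smooth and divergence-free with zero mean, and let $0<\delta<1$. There are $T>0$, a distributional solution $(\rho,u)\in C([0,T];L^p\times H^1)$ of \eqref{INS} with data $(1,u_0)$, and $e\in C([0,T])$ such that
\begin{enumerate}[(i).]
\item $\rho\ge1-\delta$, $\|\rho(t)-1\|_p\le\delta$ for all $t$, and $\rho(T)=1$;
\item $E=e$ a.e., $E(0)=e(0)$ and $E(T)\le e(T)$;
\item $e(t)+\int_s^t\|\nabla u\|_2^2\dd t'<e(s)$ for all $0\le s<t\le T$.
\end{enumerate}
\end{theorem}

The assumption of zero mean can be removed by a Galilean transformation, which changes $E$ by a constant.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm1}.} We use Leray's theory of the homogeneous equations \cite{Ler34,RRS16}. Every divergence-free $L^2$ datum has a global weak solution $U$, weakly continuous in $L^2$, which satisfies \eqref{EI} for $s=0$ and a.e.\ $s>0$ and all $t\ge s$. It is smooth on an open set of times of full measure.

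Since $u_0$ is not constant, there is an interval $(a,b)$ on which $U$ is smooth and not constant in space. Given $t_0\in(a,b)$, follow $(1,U)$ up to time $t_0$. Then follow the solution of Theorem~\ref{thm-loc} with datum $U(t_0)$. At its final time the density equals $1$, and we continue with a Leray solution. By (ii) and (iii), the result is a finite energy weak solution. Its energy inequality from $s=t_0$ is strict, whereas $U$ satisfies the energy equality on $(a,b)$. So it differs from $(1,U)$ immediately after $t_0$, and different $t_0$ give different solutions.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm2}.} For (ii), take $t_0=0$ above. For (i) we use the following result of \cite{BCD21}. If $u\in L^1_tW^{1,q}(\mathbb{T}^d)$ is divergence-free and $\frac1q+\frac{d-1}{dp}<1$, then the continuity equation has at most one nonnegative, weakly continuous solution in $L^\infty_tL^p_x$ with a given datum. For $d=3$ and $q=2$ the condition reads $p>\frac43$. Hence $\rho\equiv1$, and $u=U$ by the classical weak--strong uniqueness theorem \cite{RRS16}.\qed

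\medskip
We now describe the objects on which we iterate. A \emph{state} on $[0,T]$ is a pair $(\rho,u)\in C([0,T];L^p\times H^1)$ such that
\begin{itemize}
\item $\inf\rho>0$, $\int\rho\dd x=1$, $\rho|u|^2\in L^\infty_tL^1_x$, $\dv u=0$ and $\partial_t\rho+\dv(\rho u)=0$;
\item there are open sets of full measure $G\subset(0,T)$ and $O\subset G\times\T$ such that $u$ is smooth on $G\times\T$ and $\rho$ is locally constant on $O$.
\end{itemize}
The continuity equation is thus always solved exactly. Our perturbations slightly change the total momentum. We therefore allow a uniform gravity $g(t)$, to be removed at the end, and use the energy in the frame of the centre of mass,
\[
\bar E:=\frac12\int\rho|u|^2\dd x-\frac12\Big|\int\rho u\dd x\Big|^2 .
\]
Given $e\in C([0,T])$, an \emph{$e$-subsolution} is a state together with a stress $R\in C(G;L^1)$, $R\ge0$, and a bounded $g\in C(G;\mathbb{R}^3)$ such that
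\begin{gather}
\M(\rho,u)-\Delta u+\dv R+\nabla P=\rho g\quad\text{in }(0,T)\times\T,\label{NSR}\\
\int\tr R\dd x<\Gamma:=2(e-\bar E)\quad\text{on }G.\label{gap}
\end{gather}

\begin{proposition}\label{prop-iter}
There is a universal $c_*\in(0,1)$ with the following property. Let $(\rho,u,R,g)$ be an $e$-subsolution and let $\delta\colon(0,T]\to(0,1)$ be continuous. Then there is an $e$-subsolution $(\rho^1,u^1,R^1,g^1)$, equal to the given one outside a compact set of times in $(0,T)$, such that
\begin{gather*}
\|\rho^1-\rho\|_p+\|u^1-u\|_{H^1}+|g^1-g|\le\delta(t),\qquad\rho^1\ge\rho-\delta(t),\\
\int_0^T\Gamma^1\dd t\le(1-c_*)\int_0^T\Gamma\dd t,\qquad
\|\rho^1u^1\otimes u^1-\rho u\otimes u\|_{L^1_{t,x}}\le\int_0^T\Gamma\dd t.
\end{gather*}
\end{proposition}

\begin{proposition}\label{prop-sub}
Let $u_0$ and $\delta$ be as in Theorem~\ref{thm-loc}. There are $T>0$ and an $e$-subsolution $(\rho,u,R,g)$ on $[0,T]$ with
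\begin{equation}\label{e-def}
e(t)=\frac12\|u_0\|_2^2-\int_0^t\big(\|\nabla u\|_2^2+2^{-1/t'}\big)\dd t',
\end{equation}
such that $(\rho,u)(0)=(1,u_0)$, $\rho(T)=1$, $E(T)\le e(T)$, $\rho\ge1-\delta$ and $\|\rho-1\|_p\le\delta$.
\end{proposition}

\noindent\textbf{Proof of Theorem~\ref{thm-loc}.} Let $(\rho^0,u^0,R^0,g^0)$ and $e$ be given by Proposition~\ref{prop-sub} with $\delta/2$. Choose a continuous $\delta_0\colon(0,T]\to(0,\delta/2)$ such that
\[
(\|\nabla u^0(t)\|_2+\delta_0(t))^2\le\|\nabla u^0(t)\|_2^2+\tfrac12\,2^{-1/t}.
\]
Apply Proposition~\ref{prop-iter} repeatedly, with tolerance $2^{-n}\delta_0$ at step $n\ge1$. Then $(\rho^n,u^n)\to(\rho,u)$ in $C([0,T];L^p\times H^1)$ and $g^n\to g$ in $L^\infty$. The values at $t=0$ and $t=T$ never change.

The integrals $\int\Gamma^n\dd t$ decay geometrically. Hence $R^n\to0$ in $L^1_{t,x}$, and $\rho^nu^n\otimes u^n$ is Cauchy in $L^1_{t,x}$. Its limit is $\rho u\otimes u$, by a.e.\ convergence along a subsequence. Therefore $(\rho,u)$ solves the continuity equation and \eqref{NSR} with $R=0$, and $\bar E=e$ a.e. Property (i) holds, and (iii) follows from \eqref{e-def} and the choice of $\delta_0$.

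It remains to remove $g$. Let $\xi(t):=\int_0^t\int\rho u\dd x\dd t'$. Testing \eqref{NSR} with constant vectors gives $\ddot\xi=g$, and $\xi(0)=\dot\xi(0)=0$. The pair
\[
\rho(t,x+\xi(t)),\qquad u(t,x+\xi(t))-\dot\xi(t)
\]
solves \eqref{INS} with the same data and has the same dissipation. Its energy is $\bar E$, which gives (ii).\qed

\section{Technical tools}\label{sec3}

\subsection{Anti-divergence operator}

For a vector field $f$ with zero mean, set
\[
\mathcal Rf:=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^T-\nabla^2\Delta^{-2}\dv f .
\]
This matrix is symmetric and $\dv\mathcal Rf=f$. The adjoint of $\mathcal R$ maps $L^\infty$ into $W^{1,6}\subset C^{1/2}$, so $\|\mathcal Rf\|_1\lesssim\|f\|_*$. Small errors can then be absorbed as follows.

\begin{lemma}\label{lem-absorb}
Suppose that a state satisfies
\[
\M(\rho,u)-\Delta u+\dv(R_0+S)+\nabla P=\rho g_0+f,
\]
where $R_0\ge0$ and $S$ is symmetric. Assume that $R_0,S,f$ (with values in $L^1$) and $g_0$ are bounded and continuous on $G$. Then \eqref{NSR} holds with $R\ge0$ and $g$ of the same regularity, and with a universal $C$,
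\[
\int\tr R\dd x\le\int\tr R_0\dd x+C(\|S\|_1+\|f\|_*),\qquad|g-g_0|\le C\|f\|_* .
\]
At times when $S=0$ and $f=0$ we have $R=R_0$ and $g=g_0$.
\end{lemma}

\begin{proof}
Let $\bar f:=\int f\dd x$. Since $\int\rho\dd x=1$, the field $f-\rho\bar f$ has zero mean. Put $S':=S-\mathcal R(f-\rho\bar f)$, $R:=R_0+S'+|S'|\Id$ and $g:=g_0+\bar f$. The term $\nabla|S'|$ goes into the pressure.
\end{proof}

\subsection{Concentration of the density}

We work with triples $(\vartheta,w,F)$ solving
\begin{equation}\label{ref}
\dv w=0,\qquad\partial_t\vartheta+\dv(\vartheta w)=0,\qquad\partial_t(\vartheta w)+\dv(\vartheta w\otimes w)=F.
\end{equation}
This system is invariant under $(t,w)\mapsto(-t,-w)$. Fix $\chi\in C_c^\infty(2Q)$ with $\chi=1$ near $\overline Q$. For a smooth path $Y(t)$ and $b>0$, let
\[
w[Y,b]:=\frac12\operatorname{curl}\Big(\chi\Big(\frac{y-Y}{b}\Big)\,\dot Y\times(y-Y)\Big).
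\]
This field is supported in $Y+2bQ$, equals $\dot Y$ on $Y+bQ$, and satisfies
\begin{equation}\label{cube}
|w|\lesssim|\dot Y|,\qquad|\nabla w|\lesssim b^{-1}|\dot Y|,\qquad|\partial_tw|\lesssim|\ddot Y|+b^{-1}|\dot Y|^2 .
\end{equation}
Any multiple $\vartheta$ of $\one_{Y+bQ}$ solves \eqref{ref} with $w=w[Y,b]$ and $F=\vartheta\ddot Y$. We call a triple \emph{elementary} on a time interval if it consists of finitely many such moving cubes and finitely many cubes at rest, and no velocity field meets a cube other than its own.

The next lemma adapts the construction of \cite{BCK24}. We need the dependence on $\eta$ and the bounds on $F$ and $\partial_tw$, so we give a complete proof.

\begin{lemma}\label{lem-conc}
For every $\eta\in(0,1]$ there is a solution of \eqref{ref} on $(0,1)\times\mathbb{R}^3$, vanishing outside $\overline Q$, such that $(\vartheta,w)\in C([0,1];L^p\times H^1)$, $\vartheta\ge0$, $\int\vartheta\dd y=1$,
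\[
\vartheta(0)=\one_Q,\qquad\vartheta(1)=\eta^{-3}\one_{\eta Q},\qquad w(0)=w(1)=0.
\]
Uniformly in time, with constants depending only on $p$,
\[
\|\vartheta\|_p\lesssim\eta^{-3/p'},\qquad\|w\|_\infty+\|F\|_1\lesssim1,\qquad\|\nabla w\|_2^2+\|\nabla w\|_1+\|\partial_tw\|_1\lesssim\eta .
\]
The triple is elementary on each component of an open set of times of full measure.
\end{lemma}

\begin{proof}
Since $p<\frac43$ means $\frac3{p'}<\frac1p$, we can fix an integer $L$ with
\begin{equation}\label{balance}
(3/L)^{1/p}(54L)^{3/p'}\le\tfrac12 .
\end{equation}
Set $M:=54L$, $N:=18L^2$, $K:=3N^3/L$, and
\[
b_k:=\eta(MN)^{-k},\qquad\mu_k:=N^{-3k},\qquad\tau_k:=(3L)^{-k}.
\]
Divide $Q$ into $N^3$ cubes $q_i=y_i+N^{-1}Q$. As $2L$ divides $N$, each shell $\Sigma_j:=\frac jLQ\setminus\frac{j-1}LQ$, $1\le j\le L$, is a union of at most $K$ of them, up to a null set.

\emph{The recursion.} A \emph{gathering of depth $k$} lasts a time $\tau_k$ and takes place in a cube of side $a\in[b_k,N^{-k}]$, which we centre at the origin. It turns the mass $\mu_k$, uniformly distributed on $aQ$, into the same mass uniformly distributed on $b_kQ$. A \emph{spreading} is the time reversal of a gathering.

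A gathering consists of $L$ consecutive periods. Throughout period $j$, the shells $a\Sigma_{j'}$ with $j'>j$ are at rest with density $\mu_ka^{-3}$, and the shells $b_k\Sigma_{j'}$ with $j'<j$ are at rest with density $\mu_kb_k^{-3}$. The period has three slots of length $\tau_{k+1}$, in which the following is done simultaneously for all $q_i\subset\Sigma_j$.
\begin{enumerate}[(a).]
\item A gathering of depth $k+1$ takes place in $aq_i$.
\item The resulting cube $ay_i+b_{k+1}Q$ is translated by $w[s(t)y_i,b_{k+1}]$. Here $s$ decreases from $a$ to $b_k$, and is an affine rescaling of a fixed smooth profile which is constant near the ends of the slot.
\item A spreading of depth $k+1$ takes place in $b_kq_i$.
\end{enumerate}
Since $2b_{k+1}\le b_k/N$, the field in (b) is supported in $s(t)q_i$. For each $s\in[b_k,a]$ the cubes $sq_i$ are disjoint and lie in $\frac jLaQ\setminus\frac{j-1}Lb_kQ$. Hence they never meet each other or the resting mass.

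We start with the gathering of depth $0$ in $Q$. At any time, at most $K^k$ operations of depth $k$ are active. They are synchronous and take place in disjoint cubes.

\emph{Convergence.} Let $(\vartheta^k,w^k,F^k)$ be obtained by stopping the recursion at depth $k$. That is, each operation of depth $k$ is replaced by the linear interpolation in time of its initial and final densities, with zero velocity. This triple solves \eqref{ref}, except for a source in the second equation. Tested against a $1$-Lipschitz function, the source is
\[
O(K^k\mu_k\tau_k^{-1}N^{-k})=O((9/N)^k),
\]
which tends to zero.

The densities $\vartheta^{k+1}$ and $\vartheta^k$ differ only in the active cubes of depth $k$. In each of these, both have mass $\mu_k$ and are bounded by $\mu_kb_{k+1}^{-3}$. By \eqref{balance},
\[
\|\vartheta^{k+1}-\vartheta^k\|_p\lesssim K^{k/p}\mu_kb_k^{-3/p'}=\eta^{-3/p'}\big((3/L)^{1/p}M^{3/p'}\big)^k\le2^{-k}\eta^{-3/p'} .
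\]
The field $z^k:=w^{k+1}-w^k$ translates at most $K^{k+1}$ cubes of side $b_{k+1}$. Their speeds are $O((3L/N)^k)$ and their accelerations are $O((9L^2/N)^k)=O(2^{-k})$. Thus $\|z^k\|_\infty+\|F^{k+1}-F^k\|_1\lesssim2^{-k}$, and \eqref{cube} gives
\begin{align*}
\|\nabla z^k\|_2^2&\lesssim K^kb_k(3L/N)^{2k}=\eta\,(27L/M)^k=2^{-k}\eta,\\
\|\nabla z^k\|_1&\lesssim K^kb_k^2(3L/N)^k=\eta^2(9/M^2)^k,\\
\|\partial_tz^k\|_1&\lesssim K^kb_k^3\,2^{-k}+K^kb_k^2(3L/N)^{2k}\lesssim2^{-k}\eta^2 .
\end{align*}
All these bounds are uniform in time and summable. The limit therefore solves \eqref{ref} and satisfies the stated estimates. It is elementary in the interior of every slot of type (b), and the slots of depth less than $k$ of this type have total length $1-(2/3)^k$.
\end{proof}

\subsection{Building blocks}\label{sec-blocks}

We now detach a small fraction of the mass from the fluid and move it along prescribed paths. Let $(\rho,u)$ be a state, and let $I\subset G$ be a compact interval of length $3\tau\le1$. Let $D$ be either $Q$ or $\T$. Suppose that $\Phi\colon I\times\overline D\to\T$ is smooth, that $\Phi(t,\cdot)$ is a diffeomorphism of $D$ onto a set $\Omega_t$, and that
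\[
\partial_t\Phi=u(t,\Phi),\qquad\det\nabla\Phi\equiv|\Omega|,\qquad\rho\equiv c\ \text{ on }\Omega_t,
\]
for positive constants $|\Omega|$ and $c$.

Divide $D$ into $n^3$ cells $y_i+n^{-1}Q$. Let $0<\alpha<\min\{1,\inf\rho\}$, and set $\eta:=\alpha^{5/4}$ and $\ell:=\eta/n$. Smooth paths $Y_i\colon I\to D$ are \emph{admissible} if
\begin{itemize}
\item $Y_i=y_i$ on the first third of $I$, and $Y_i=y_{\pi(i)}$ on the last third, for a permutation $\pi$;
\item the cubes $Y_i(t)+2\ell Q$ are disjoint and contained in $D$ for every $t$.
\end{itemize}
Write $X_i(t):=\Phi(t,Y_i(t))$ and
\[
\Lambda:=n^2\big(\tau^{-2}+\max|\dot Y_i|^2+\max|\ddot Y_i|\big),\qquad\mathcal E:=\alpha n^{-1/2}\tau^{-2}+\Lambda\eta .
\]

\begin{lemma}\label{lem-cloud}
For admissible paths there is a state $(\rho^1,u^1)$ which equals $(\rho,u)$ outside $\{(t,x):t\in I,\ x\in\Omega_t\}$ and at the endpoints of $I$, and has the following properties. The distribution $H:=\M(\rho^1,u^1)-\M(\rho,u)$ belongs to $L^\infty_tL^1_x\cap C(G^1;L^1)$, where $G^1$ is the set of regular times of the new state. For $t\in I$ in \eqref{c1}, and $t\in I\cap G^1$ in the other estimates,
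\begin{gather}
\rho^1\ge\rho-\alpha,\qquad\|\rho^1-\rho\|_p\lesssim\alpha^{1/16},\qquad\|u^1-u\|_{H^1}^2+\|u^1-u\|_{W^{1,1}}\lesssim\Lambda\eta,\label{c1}\\
\Big|\int H\cdot\varphi\dd x-\alpha|\Omega|\Big(n^{-3}\sum_i\ddot X_i\cdot\varphi(X_i)-\int_D\partial_t^2\Phi\cdot\varphi(\Phi)\dd y\Big)\Big|\lesssim\mathcal E\|\varphi\|_{C^{1/2}},\label{c2}\\
\Big|2(E^1-E)-\alpha|\Omega|\Big(n^{-3}\sum_i|\dot X_i|^2-\int_D|\partial_t\Phi|^2\dd y\Big)\Big|\lesssim\mathcal E,\label{c3}\\
\|\rho^1u^1\otimes u^1-\rho u\otimes u\|_1\le2(E^1-E)+C(\alpha+\mathcal E).\label{c4}
\end{gather}
The constants depend only on $p$, $c$ and bounds for finitely many derivatives of $u$, $\Phi$ and $\Phi^{-1}$.
\end{lemma}

\begin{proof}
\emph{The reference motion.} We define a solution of \eqref{ref} on $I\times D$. On the first third of $I$, place in each cell the triple of Lemma~\ref{lem-conc}, rescaled to side $1/n$ and duration $\tau$. On the second third, take
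\[
\vartheta=\eta^{-3}\sum_i\one_{Y_i+\ell Q},\qquad w=\sum_iw[Y_i,\ell].
\]
On the last third, use the time reversal of the first. Then $(\vartheta,w)=(\one_D,0)$ at both ends of $I$. By Lemma~\ref{lem-conc}, \eqref{cube} and Poincar\'e's inequality,
\begin{equation}\label{wbound}
\|\vartheta\|_p\lesssim\eta^{-3/p'},\qquad\|w\|_{H^1}^2+\|w\|_{W^{1,1}}+\|\partial_tw\|_1\lesssim\Lambda\eta .
\end{equation}
On the two outer thirds, $\vartheta$ has mass $n^{-3}$ in each cell, and
\begin{equation}\label{outer}
\|w\|_\infty\lesssim(n\tau)^{-1},\qquad\|F\|_1\lesssim n^{-1}\tau^{-2}.
\end{equation}

\emph{The new state.} Set $\tilde\vartheta:=\vartheta\circ\Phi^{-1}$ and $\tilde w:=(\nabla\Phi\,w)\circ\Phi^{-1}$ on $\Omega_t$, and extend both by zero. Define
\[
\rho^1:=(\rho-\alpha\one_{\Omega_t})+\alpha\tilde\vartheta,\qquad u^1:=u+\tilde w .
\]
Since $\det\nabla\Phi$ is constant, $\dv\tilde w=0$, and $\tilde\vartheta$ solves the continuity equation with velocity $u^1$. So does $\rho-\alpha\one_{\Omega_t}$, because it is transported by $u$ and equals the constant $c-\alpha$ wherever $\tilde w\neq0$.

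Remove from $G$ the endpoints of the thirds of $I$ and the null set of times at which the reference motion is not elementary. Remove from $O$ these times, the boundary of $\Omega_t$, and the images of the faces of the cubes. This shows that $(\rho^1,u^1)$ is a state. Since $p'>4$, we have $\alpha\eta^{-3/p'}\le\alpha^{1/16}$, and \eqref{c1} follows from \eqref{wbound}.

\emph{The force.} We have
\[
H=\alpha\M(\tilde\vartheta,u^1)-\alpha\M(\one_{\Omega_t},u)+(c-\alpha)\big(\partial_t\tilde w+u\cdot\nabla\tilde w+\tilde w\cdot\nabla u+\tilde w\cdot\nabla\tilde w\big).
\]
The last term is $O(\Lambda\eta)$ in $L^1$ by \eqref{wbound}. Test the second equation of \eqref{ref} with $\partial_t\Phi\cdot\varphi(\Phi)$ and the third with $\nabla\Phi^T\varphi(\Phi)$. Adding the results gives
\begin{equation}\label{force}
\int\M(\tilde\vartheta,u^1)\cdot\varphi\dd x=|\Omega|\int\Big(\vartheta\big(\partial_t^2\Phi+2\partial_t\nabla\Phi\,w+\nabla^2\Phi[w,w]\big)+\nabla\Phi\,F\Big)\cdot\varphi(\Phi)\dd y .
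\end{equation}
The same formula with $(\vartheta,w,F)=(\one_D,0,0)$ gives $\M(\one_{\Omega_t},u)$. The regularity of $H$ follows.

Let $\|\varphi\|_{C^{1/2}}\le1$. On the outer thirds, the terms of \eqref{force} containing $w$ or $F$ are $O(n^{-1}\tau^{-2})$ by \eqref{outer}. In the remaining term, replace the mass of each cell by a point mass at its centre, at a cost $O(n^{-1/2})$. On the middle third, $w=\dot Y_i$ and $F=\vartheta\ddot Y_i$ on the $i$-th cube. The integrand there, evaluated at $y=Y_i$, is exactly $\vartheta\,\ddot X_i\cdot\varphi(X_i)$. Replacing the cubes by point masses costs $O(\Lambda\eta^{1/2})$. As $\alpha\le\eta^{1/2}$, this proves \eqref{c2}.

\emph{The energy.} We have
\[
\rho^1u^1\otimes u^1-\rho u\otimes u=\alpha\tilde\vartheta\,u^1\otimes u^1-\alpha\one_{\Omega_t}u\otimes u+(c-\alpha)(u\otimes\tilde w+\tilde w\otimes u+\tilde w\otimes\tilde w).
\]
The last term is $O(\Lambda\eta)$ in $L^1$, the second is $O(\alpha)$, and the norm of the first equals its trace. This gives \eqref{c4}. Taking traces, using $u^1\circ\Phi=\partial_t\Phi+\nabla\Phi\,w$, and passing to point masses as above gives \eqref{c3}.
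\end{proof}

Perturbations of one state in disjoint regions can be made simultaneously. The increments of $\rho$, $u$, $\rho u$ and $\rho u\otimes u$ then add.

\section{Proof of Proposition~\ref{prop-iter}}\label{sec4}

\subsection{Construction of the new state}

The margin $\gamma:=\Gamma-\int\tr R\dd x$ is positive and continuous on $G$. Choose a finite union $G'\subset G$ of compact intervals with $\int_{G'}\Gamma\ge\frac12\int_0^T\Gamma$. Fix $\delta_1>0$, small compared with $\min_{G'}\gamma$, $\min_{G'}\delta$ and $T^{-1}\int_0^T\Gamma$. Nothing is changed at times outside $G'$.

On $G'$, put $\hat R:=R+\frac16\gamma\Id$, which has the same divergence as $R$. Let $R'$ be a spatial mollification of $\hat R$, fine enough that $\|R'-\hat R\|_1\le\delta_1$ on $G'$. Then $R'$ is continuous and positive definite on $G'\times\T$, and
\begin{equation}\label{trace}
\int\tr R'\dd x=\Gamma-\tfrac12\gamma\ge\tfrac12\Gamma .
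\end{equation}

The set $O$ is open and of full measure. Hence, in a sufficiently fine space-time grid, finitely many closed cubes contained in $O\cap(G'\times\T)$ carry at least half of $\int_{G'}\int\tr R'$. In each of them $\rho$ is constant, and we may assume
\[
\tfrac12R_c\le R'\le2R_c,
\]
where $R_c$ is the value of $R'$ at the centre.

Fix such a grid cube. Write $R_c=AA^T$ with $\det A>0$ and $|A\mathbf e_1|^2\ge\frac13\tr R_c$. For small $r>0$, the same for all grid cubes, at least half of its spatial section is filled by disjoint parallelepipeds $x_0+rAQ$ at positive distance from the boundary. Divide its time interval into intervals $I$ of equal length $3\tau$. For each $I$ and each parallelepiped, define $\Phi$ on $I\times\overline Q$ by
\[
\partial_t\Phi=u(t,\Phi),\qquad\Phi(\min I,y)=x_0+rAy .
\]
Then $\nabla\Phi=r(\Id+O(\tau))A$. For small $\tau$, the sets $\Omega_t=\Phi(t,Q)$ are disjoint and stay in the grid cube. We are thus in the setting of Sec.~\ref{sec-blocks}.

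Let $B:=\{|y|<\frac13\}$, $Z(y):=\mathbf e_3\times y$ and $W:=r^{-1}\nabla\Phi\,Z$. Let $\beta\colon I\to[0,1]$ be smooth, compactly supported in the middle third of $I$, and equal to $1$ on half of that third. We use translates of one function $\beta$ for all $I$. Define
\[
R_p:=\sum\beta(t)^2\,(\one_B\,W\otimes W)\circ\Phi^{-1},
\]
where the sum runs over all the regions just constructed.

\begin{lemma}\label{lem-Rp}
For $\tau$ small enough, $0\le R_p\le\frac12R'$ and $\iint\tr R_p\dd x\dd t\ge2c_*\int_0^T\Gamma\dd t$, with $c_*>0$ universal.
\end{lemma}

\begin{proof}
On $B$ we have $|R_c^{-1/2}W|\le\frac13+O(\tau)\le\frac12$. Hence $W\otimes W\le\frac14R_c\le\frac12R'$. Moreover,
\[
\int_B|AZ|^2\dd y=\big(|A\mathbf e_1|^2+|A\mathbf e_2|^2\big)\int_By_1^2\dd y\gtrsim\tr R_c .
\]
So for small $\tau$, the integral of $\tr R_p$ over each grid cube is at least a universal fraction of that of $\tr R'$. The claim follows from \eqref{trace} and the choices of the grid cubes and of $G'$.
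\end{proof}

Two parameters remain: a large integer $n$, and a large $\omega$ with $\omega\int\beta\dd t\in2\pi\mathbb{Z}$. Set $\alpha:=(r\omega)^{-2}$. In each region, the centres $y_i\notin B$ stay at rest. The centres $y_i\in B$ rotate rigidly according to
\[
\dot Y_i=\omega\beta(t)Z(Y_i),
\]
and so return to their initial positions. For fixed $n$, the mutual distances of the $Y_i$ and their distances to $\partial Q$ are bounded below independently of $\omega$. The paths are therefore admissible for large $\omega$. Let $(\rho^1,u^1)$ be the state obtained by applying Lemma~\ref{lem-cloud} in all regions, and write $\tilde w:=u^1-u$.

\subsection{Estimates on the perturbation}

From now on, constants may depend on everything except $n$ and $\omega$.

\begin{lemma}\label{lem-pert}
If $n$ is large and then $\omega$ is large, the following hold on $G'\cap G^1$, and the first line holds on all of $G'$:
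\begin{gather*}
\alpha+\|\rho^1-\rho\|_p+\|\tilde w\|_{H^1}\le\delta_1,\\
\|H-\dv R_p\|_*+\|(\rho^1-\rho)g\|_1\le\delta_1,\qquad
\Big|2(\bar E^1-\bar E)-\int\tr R_p\dd x\Big|\le\delta_1,\\
\|\rho^1u^1\otimes u^1-\rho u\otimes u\|_1\le\int\tr R_p\dd x+\delta_1 .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\Lambda\lesssim n^2\omega^2$ and $\eta\lesssim\omega^{-5/2}$. Hence $\Lambda\eta$ and $\mathcal E$ tend to zero as $\omega\to\infty$ with $n$ fixed. By \eqref{c1}, the perturbation tends to zero in $C_t(L^p\times H^1)$, and so the change of the total momentum tends to zero as well.

The resting particles and the integrals over $D$ contribute $O(\alpha)$ to \eqref{c2} and \eqref{c3}. For a rotating particle,
\[
\alpha|\dot X_i|^2=\beta^2|W(t,Y_i)|^2+O(\omega^{-1}),\qquad
\alpha\ddot X_i=\beta^2r^{-1}(Z\cdot\nabla W)(t,Y_i)+O(\omega^{-1}).
\]
The rotating points form a rotated copy of the lattice points in $B$. Uniformly in the angle, therefore,
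\[
n^{-3}\sum_{y_i\in B}h(Y_i)=\int_Bh\dd y+O\big(n^{-1/2}\|h\|_{C^{1/2}}\big).
\]
Since $Z$ is divergence-free and tangent to $\partial B$, for smooth $\varphi$ we have
\[
|\Omega|\int_Br^{-1}(Z\cdot\nabla W)\cdot\varphi(\Phi)\dd y=-\int\big((\one_BW\otimes W)\circ\Phi^{-1}\big):\nabla\varphi\dd x .
\]
In particular $\dv R_p$ is a bounded function, continuous in time with values in $L^1$. Inserting these facts into \eqref{c2} and \eqref{c3} gives
\[
\|H-\dv R_p\|_*+\Big|2(E^1-E)-\int\tr R_p\dd x\Big|\lesssim n^{-1/2}+\omega^{-1}+\mathcal E .
\]
The last estimate of the lemma follows from \eqref{c4}.
\end{proof}

\subsection{The new stress and conclusion}

Remove the endpoints of $G'$ from $G^1$. For times in $G'$, equation \eqref{NSR} and the definition of $H$ give
\[
\M(\rho^1,u^1)-\Delta u^1+\dv(R_0+S)+\nabla P=\rho^1g+f,
\]
where
\[
R_0:=R'-R_p\ge0,\qquad S:=\hat R-R'+\nabla\tilde w+\nabla\tilde w^T,\qquad f:=H-\dv R_p-(\rho^1-\rho)g .
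\]
At other times the same equation holds with $R_0=R$, $S=0$ and $f=0$. Let $R^1$ and $g^1$ be given by Lemma~\ref{lem-absorb}. By \eqref{trace} and Lemma~\ref{lem-pert}, on $G'\cap G^1$ and with a universal $C$,
\[
\int\tr R^1\dd x\le\Gamma-\tfrac12\gamma-\int\tr R_p\dd x+C\delta_1,\qquad
\Big|\Gamma^1-\Gamma+\int\tr R_p\dd x\Big|\le\delta_1,\qquad|g^1-g|\le C\delta_1 .
\]
By the choice of $\delta_1$, the strict inequality \eqref{gap} holds for the new quadruple, and so do the bounds involving $\delta(t)$. Lemma~\ref{lem-Rp} gives
\[
\int_0^T\Gamma^1\dd t\le(1-2c_*)\int_0^T\Gamma\dd t+T\delta_1\le(1-c_*)\int_0^T\Gamma\dd t .
\]
Finally, $\|\rho^1u^1\otimes u^1-\rho u\otimes u\|_1\le\frac12\Gamma+\delta_1\le\Gamma$ a.e.\ on $G'$. This proves Proposition~\ref{prop-iter}.\qed

\section{Proof of Proposition~\ref{prop-sub}}\label{sec5}

In this section constants depend only on $p$ and $u_0$. The subsolution will be called $(\rho^1,u^1,R,g)$, and $u$ will denote a smooth background.

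\subsection{A smooth flow which loses too much energy}

Some Fourier coefficient $\hat u_0(k)$ with $k\ne0$ is nonzero. It is orthogonal to $k$, and integer vectors span $k^\perp$. So there are $l\in\mathbb{Z}^3$ with $l\cdot k=0$ and a phase $\varphi_0$ such that the shear flow
\[
Z(y):=l\cos(2\pi k\cdot y+\varphi_0)\qquad\text{satisfies}\qquad\int\nabla Z:\nabla u_0\dd y=:2c_0>0 .
\]

Let $I_j:=[\frac1{j+1},\frac1j]$, of length $3\tau_j$, so that $\tau_j\simeq j^{-2}$. On $I_j$, let $\epsilon\ge0$ be a rescaled copy of a fixed bump function, compactly supported in the middle third, with $\int_{I_j}\epsilon\dd t=2^{-j}$. With $\epsilon(0)=0$, this function is smooth on $[0,1]$. For $t\in I_j$,
\begin{equation}\label{eps}
\epsilon\lesssim j^22^{-j},\qquad|\dot\epsilon|\lesssim j^42^{-j},\qquad2^{-j}\le\int_0^t\epsilon\dd t'\le2^{1-j}.
\end{equation}

Let $U$ be the local smooth solution of the homogeneous Navier--Stokes equations with datum $u_0$. Let $Z^0$ be the push-forward of $Z$ by the flow of $U$. It is divergence-free and solves $\partial_tZ^0+U\cdot\nabla Z^0=Z^0\cdot\nabla U$. Put $J^0:=\epsilon Z^0$. By the local theory for the Navier--Stokes equations with a smooth force, the problem
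\begin{equation}\label{m-eq}
\partial_tm+\dv(m\otimes m)+\nabla P=\Delta(m-J^0),\qquad\dv m=0,\qquad m(0)=u_0
\end{equation}
has a smooth solution on some interval $[0,T_1]$, on which $U$ is smooth too. Set $u:=m-J^0$. One should think of $m$ as the total momentum and of $u$ as the velocity seen by the viscosity.

Decrease $T_1$ so that $\int\nabla Z^0:\nabla u\dd x\ge c_0$ on $[0,T_1]$. Testing \eqref{m-eq} with $m$ gives
\[
\frac{\mathrm d}{\mathrm dt}\frac12\|m\|_2^2=-\|\nabla u\|_2^2-\epsilon\int\nabla Z^0:\nabla u\dd x .
\]
By \eqref{eps}, we obtain the energy reserve
\begin{equation}\label{reserve}
\frac12\|m(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\dd t'\le\frac12\|u_0\|_2^2-c_02^{-j},\qquad t\in I_j\subset(0,T_1).
\end{equation}
It remains to realize the excess momentum $J^0$ by particles, with errors that are $o(2^{-j})$.

Let $\Phi$ be the flow of $u$ with $\Phi(0,y)=y$. Set $Z^1:=(\nabla\Phi\,Z)\circ\Phi^{-1}$ and $J:=\epsilon Z^1$. The difference $m-U$ has zero datum and solves a linear Stokes-type system with smooth coefficients and force $-\epsilon\Delta Z^0$. Sobolev energy estimates and \eqref{eps} give $\|u-U\|_{C^3}\lesssim j^22^{-j}$ on $[0,\frac1j]$. Comparing the linear equations for $Z^1$ and $Z^0$, we get on $I_j$
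\begin{equation}\label{JJ}
\|J-J^0\|_{C^1}+\|\partial_t(J-J^0)\|_\infty+\|J^0\|_{C^1}^2\lesssim j^64^{-j}.
\end{equation}

\subsection{Construction of the subsolution}

Let $T:=1/j_0$ with $j_0$ large. On each $I_j$ with $j\ge j_0$, we apply Lemma~\ref{lem-cloud} to the state $(1,u)$, with $D=\T$, the flow $\Phi$, and
\[
\alpha:=j^52^{-j},\qquad n:=j^{20},\qquad d(t):=\alpha^{-1}\int_{1/(j+1)}^t\epsilon\dd t' .
\]
The function $d$ increases from $0$ to $j^{-5}$ during the middle third of $I_j$, and $|\dot d|+|\ddot d|\lesssim j^{-1}$. The centres $y_i$ are the points of $(n^{-1}\mathbb{Z}/\mathbb{Z})^3$. Let $z_i$ be $\cos(2\pi k\cdot y_i+\varphi_0)$ rounded down to a multiple of $j^{-15}$, and define
\[
Y_i(t):=y_i+d(t)z_i\,l .
\]

These paths are admissible. Indeed, $k\cdot Y_i$ does not depend on $t$. Two particles with the same value of $k\cdot y_i$ modulo $1$ move in parallel. Any other two stay at distance at least $(n|k|)^{-1}$, which is much larger than $\ell$. The final displacement $j^{-5}z_il$ belongs to $n^{-1}\mathbb{Z}\,l$, so it permutes the lattice points with a given value of $k\cdot y_i$ modulo $1$.

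Since $\Lambda\lesssim j^{44}$,
\begin{equation}\label{errors}
\Lambda\eta\lesssim j^{51}2^{-5j/4},\qquad\mathcal E\lesssim j^{-1}2^{-j}.
\end{equation}
The constants in Lemma~\ref{lem-cloud} do not depend on $j$. By \eqref{c1}, the perturbations tend to zero in $L^p\times H^1$ as $t\to0$. Together they define a state $(\rho^1,u^1)$ on $[0,T]$, equal to $(1,u_0)$ at $t=0$ and to $(1,m(T))$ at $t=T$. For large $j_0$ it satisfies $\rho^1\ge1-\delta$ and $\|\rho^1-1\|_p\le\delta$.

\subsection{Estimates and conclusion}

Fix $j$ and let $t\in I_j\cap G^1$. The map $\Psi(t,y):=y+d(t)Z(y)$ preserves volume, and $Z\circ\Psi=Z$. Hence $X(t,y):=\Phi(t,\Psi(t,y))$ preserves volume and satisfies
\[
\partial_tX=v(t,X),\qquad v:=u+\dot d\,Z^1=u+\alpha^{-1}J .
\]
The rounding gives $|Y_i-\Psi(t,y_i)|\lesssim j^{-20}$, and the first two time derivatives of this difference are $O(j^{-16})$. The sums in \eqref{c2} and \eqref{c3} are thus Riemann sums:
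\begin{align*}
n^{-3}\sum_i\ddot X_i\cdot\varphi(X_i)&=\int\partial_t^2X\cdot\varphi(X)\dd y+O(j^{-10})\|\varphi\|_{C^{1/2}}
=\int\M(1,v)\cdot\varphi\dd x+O(j^{-10})\|\varphi\|_{C^{1/2}},\\
n^{-3}\sum_i|\dot X_i|^2&=\|v\|_2^2+O(j^{-10}).
\end{align*}
Now
\begin{align*}
\alpha\big(\M(1,v)-\M(1,u)\big)&=\partial_tJ+\dv\big(u\otimes J+J\otimes u+\alpha^{-1}J\otimes J\big),\\
\alpha\big(\|v\|_2^2-\|u\|_2^2\big)&=2\int u\cdot J\dd x+\alpha^{-1}\|J\|_2^2 .
\end{align*}
By \eqref{eps}, the quadratic terms satisfy $\alpha^{-1}\|J\|_{C^1}^2\lesssim j^{-1}2^{-j}$. Recall that $m=u+J^0$. Combining these identities with \eqref{c2}, \eqref{c3}, \eqref{JJ} and \eqref{errors}, we find that $f:=\M(\rho^1,u^1)-\M(1,m)$ and the energy $E^1$ satisfy
\begin{equation}\label{final}
\|f\|_*+\Big|E^1-\frac12\|m\|_2^2\Big|\lesssim j^{-1}2^{-j}.
\end{equation}
The formula for $H$ in the proof of Lemma~\ref{lem-cloud} also shows that $\|f\|_1$ is bounded uniformly in $j$.

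Let $\tilde w:=u^1-u$ and $S:=\nabla\tilde w+\nabla\tilde w^T$. Equation \eqref{m-eq} becomes
\[
\M(\rho^1,u^1)-\Delta u^1+\dv S+\nabla P=f .
\]
Since $u$ is smooth, \eqref{c1} and \eqref{errors} give
\[
\|S\|_1+\big|\|\nabla u^1\|_2^2-\|\nabla u\|_2^2\big|\lesssim j^{-1}2^{-j}.
\]
Lemma~\ref{lem-absorb}, with $R_0=0$ and $g_0=0$, yields $R\ge0$ and a bounded $g$ such that \eqref{NSR} holds and $\int\tr R\dd x\lesssim j^{-1}2^{-j}$.

Finally, define $e$ by \eqref{e-def} with the velocity $u^1$. For $t\in I_j$ we have $\int_0^t2^{-1/t'}\dd t'\le j^{-1}2^{-j}$. Hence \eqref{reserve} gives
\[
e(t)\ge\frac12\|m(t)\|_2^2+\big(c_0-Cj^{-1}\big)2^{-j}.
\]
On the other hand, $\bar E^1\le E^1$, so by \eqref{final},
\[
\bar E^1+\frac12\int\tr R\dd x\le\frac12\|m(t)\|_2^2+Cj^{-1}2^{-j}.
\]
If $j_0>2C/c_0$, then \eqref{gap} holds on $G^1$, and $E^1(T)=\frac12\|m(T)\|_2^2\le e(T)$. This proves Proposition~\ref{prop-sub}.\qed

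\end{document}
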